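# Quantum colourings of Kneser graphs with boundedly many colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph satisfies $\chi_q=O(\xi_f^2\log^2\xi_f)$, where $\chi_q$ is the quantum chromatic number and $\xi_f$ is the projective rank. In particular, $\chi_q$ is bounded by a polynomial in the fractional chromatic number. The Kneser graphs $K(3k,k)$, whose chromatic number is $k+2$, therefore have bounded quantum chromatic number. This answers a question of Wocjan, Elphick and Darbari. The main tool is the teleportation colouring of quantum graphs due to Brannan, Ganesan and Harris.

## 1. Introduction

Graphs are finite and simple and have at least one edge. Hilbert spaces are complex and finite-dimensional, and $\tau$ denotes the normalized trace.

Call a family $(B_x)_{x\in V(G)}$ of positive semidefinite operators **edge-orthogonal** if $B_xB_y=0$ whenever $x\sim y$. A *quantum $c$-colouring* consists of $c$ edge-orthogonal families of projections $(Q_x^a)_x$ with $\sum_aQ_x^a=I$ for every $x$. The least such $c$ is the *quantum chromatic number* $\chi_q(G)$ [CMNSW, MR].

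The *projective rank* $\xi_f(G)$ is the infimum of $d/r$ over edge-orthogonal families of rank-$r$ projections on $\mathbb C^d$. It is at most $\chi_q(G)$, and at most the fractional chromatic number $\chi_f(G)$ [MR].

The Kneser graph $K(n,k)$, for $n\ge 2k$, has the $k$-subsets of $[n]$ as vertices, with disjoint sets adjacent. Coordinate projections give $\xi_f(K(n,k))\le n/k$. Lovász [Lo78] used the Borsuk–Ulam theorem to prove $\chi(K(n,k))=n-2k+2$. So the classical chromatic number is not bounded by any function of its fractional relaxation. We show that the quantum chromatic number is.

### Previous results

* Wocjan, Elphick and Darbari [WED] proved $\chi_q(K(n,2))=\chi(K(n,2))$. They asked whether $\chi_q=\chi$ for all Kneser graphs [WED, §4]. To my knowledge, no upper bound below $n-2k+2$ was known for any Kneser graph, and no upper bound on $\chi_q$ in terms of $\xi_f$ or $\chi_f$ alone was known.
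* Lalonde [La], extending [CMNSW], proved $\chi_q\le d+O(d^{0.53})$ for graphs with an edge-orthogonal family of *rank-one* projections on $\mathbb R^d$. For Kneser graphs this does not improve on $\chi$, because it requires $d\ge n-2k+2$ (Haviv [Ha]).
* Ciardo and Mottet [CM] recently constructed graphs with $\chi_q=3$ and arbitrarily large $\chi$. Their construction passes the magic square through a chain of PCP reductions, including the 4-to-1 reduction of Fei, Minzer and Wang.

### New results

**Theorem 1.** *There is an absolute constant $C$ such that every graph $G$ satisfies*
$$\xi_f(G)\le\chi_q(G)\le C\,\bigl(\xi_f(G)\ln\xi_f(G)\bigr)^2 .$$

Only the upper bound is new. It does not depend on the number of vertices or on the dimension of the projections.

**Corollary 2.** *We have $\chi_q(K(n,k))\le C\bigl(\frac nk\ln\frac nk\bigr)^2$. In particular, $\chi_q(K(n,k))$ is bounded by an absolute constant for $2k\le n\le3k$.*

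This answers the question of [WED] negatively. It also gives explicit $N$-vertex graphs, namely $K(3k,k)$, with $\chi_q=O(1)$ and $\chi\ge\frac13\log_2N$. No PCP machinery is needed.

Our constant is much larger than the value 3 attained in [CM]. For Kneser graphs of chromatic number at least 4, however, the value 3 is impossible.

**Theorem 3.** *If $n\ge2k+2$, then $\chi_q(K(n,k))\ge4$. In particular, $\chi_q(K(2k+2,k))=4$.*

If a logarithm of the number of vertices is allowed, the dependence on $\xi_f$ becomes linear. The next bound is the quantum counterpart of Lovász's inequality $\chi\le\chi_f(1+\ln N)$ [Lo75].

**Theorem 4.** *If $G$ has $N$ vertices and $t=\lfloor\xi_f(G)\rfloor+1$, then $\chi_q(G)\le t\ln(2tN^3)+t+6$.*

Section 8 gives two consequences for zero-error source coding and graph powers.

### The method

Brannan, Ganesan and Harris [BGH, Theorems 5.5 and 5.11] study the complete quantum graph over $\mathbb CI_d\otimes M_L$, for $L\ge2$. It has no classical colouring at all, yet teleportation colours it with $L^2$ colours, however large $d$ is. The reason is that teleportation turns the vanishing of a *partial trace* into exact orthogonality. So overlaps between adjacent vertices need not vanish one by one. It suffices that they cancel in a sum.

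We apply this to classical graphs. Rejection sampling colours all but a small subspace $F_x$ at each vertex $x$. Teleportation lets us exchange coloured vectors for uncoloured vectors that have the same overlaps across edges. We use these exchanges to move $F_x$ along a flow in an expander until it reaches a place where $x$ has a colour. The paths may be long, but we pay colours only for each generator of the expander.

Throughout, $G$ has vertex set $\{1,\dots,N\}$ and $t=\lfloor\xi_f(G)\rfloor+1$, so $3\le t\le\frac32\xi_f(G)$. Take a representation with $d/r\le t$ and pad it with zeros. This gives edge-orthogonal projections $P_x$ on some $\mathbb C^d$ with
$$\tau(P_x)=1/t .$$

## 2. Teleportation, exchange and dilation

Fix an integer $L\ge2$. A family $(T_x)$ of positive semidefinite operators on $\mathcal K$ has **cost at most $c$** if the family $(T_x\otimes I_L)$ on $\mathcal K\otimes\mathbb C^L$ is a sum of $c$ edge-orthogonal families. Cost is subadditive, and it is unchanged by multiplying a family by a positive scalar.

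The first lemma is the teleportation colouring of [BGH] in the form we need.

**Lemma 5 (teleportation).** *Let $V_x^b:\mathcal E\to\mathcal K$, for $b\in\mathbb Z_L$, satisfy $\sum_b(V_x^b)^*V_y^b=0$ whenever $x\sim y$. Then the family $\sum_bV_x^b(V_x^b)^*$ has cost at most $L^2$.*

*Proof.* Let $W$ range over the $L^2$ shift-and-multiply (Weyl) unitaries on $\mathbb C^L$. They satisfy $\sum_WWAW^*=L\operatorname{Tr}(A)I$. Define
$$\Psi_x^Wz=L^{-1/2}\sum_bV_x^bz\otimes We_b .$$
For $x\sim y$ we have $(\Psi_x^W)^*\Psi_y^W=L^{-1}\sum_b(V_x^b)^*V_y^b=0$. So for each $W$ the family $\Psi_x^W(\Psi_x^W)^*$ is edge-orthogonal. The sum of these families is $\sum_bV_x^b(V_x^b)^*\otimes I_L$. ∎

A **partial $L$-colouring** consists of edge-orthogonal families of projections $(Q_x^a)_x$, for $a\in\mathbb Z_L$, with $Q_x^aQ_x^{a'}=0$ for $a\ne a'$. Its *failure projection* is $F_x=I-\sum_aQ_x^a$. We write $\mathcal D_x(Y)=\sum_aQ_x^aYQ_x^a$.

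**Lemma 6 (exchange).** *Fix a partial $L$-colouring on $\mathcal K$. Let $u_x,v_x:\mathcal E\to\mathcal K$ satisfy $F_xu_x=0$ for all $x$, and $u_x^*u_y=v_x^*v_y$ for all $x\sim y$. Then the family*
$$v_xv_x^*-u_xu_x^*+L\,\mathcal D_x(u_xu_x^*)$$
*is positive semidefinite and has cost at most $L^2$.*

*Proof.* Let $\zeta=e^{2\pi i/L}$ and $U_x^b=\sum_a\zeta^{ab}Q_x^au_x$. Then $U_x^0=u_x$. Orthogonality of characters gives
$$\sum_bU_x^b(U_x^b)^*=L\,\mathcal D_x(u_xu_x^*),$$
and, for $x\sim y$,
$$\sum_b(U_x^b)^*U_y^b=L\sum_au_x^*Q_x^aQ_y^au_y=0 .$$
Replace $U_x^0$ by $v_x$. By hypothesis the second sum is unchanged, and the first becomes the operator in the statement. Apply Lemma 5. ∎

These lemmas produce positive operators rather than projections. We recover projections by a Naimark dilation whose extra dimensions are taken from inside a colour class.

**Lemma 7 (dilation).** *Let $(B_x^j)_x$, for $1\le j\le c$, be edge-orthogonal families on $\mathcal H$ with $\sum_jB_x^j=I$. Suppose that for every $x$,*
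$$e_x:=\sum_j\operatorname{rank}B_x^j-\dim\mathcal H\ \le\ \dim\ker(I-B_x^1).$$
*Then $\chi_q(G)\le2c$.*

*Proof.* Note that $e_x\ge0$. Choose a subspace $\mathcal T_x\subseteq\ker(I-B_x^1)$ of dimension $e_x$. Let $\tilde B_x^1$ be $B_x^1$ minus the projection onto $\mathcal T_x$, and let $\tilde B_x^j=B_x^j$ for $j>1$. These operators are positive semidefinite, and the external direct sum $\mathcal E_x=\bigoplus_j\operatorname{ran}\tilde B_x^j$ has dimension $\dim\mathcal H$.

Define $V_x:\mathcal E_x\to\mathcal H$ by $(z_j)\mapsto\sum_j(\tilde B_x^j)^{1/2}z_j$. Then $V_xV_x^*$ is the projection onto $\mathcal T_x^\perp$. So $V_x$ is a partial isometry whose kernel has dimension $e_x$. Let $J_x:\mathcal E_x\to\mathcal H$ be a partial isometry with initial space $\ker V_x$ and range $\mathcal T_x$. Since $V_x^*V_x+J_x^*J_x=I$ and $V_x^*J_x=0$, the operator
$$\begin{pmatrix}V_x&J_x\\J_x&V_x\end{pmatrix}:\mathcal E_x\oplus\mathcal E_x\to\mathcal H\oplus\mathcal H$$
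is unitary.

The images of the $2c$ summands of $\mathcal E_x\oplus\mathcal E_x$ therefore form an orthogonal decomposition of $\mathcal H\oplus\mathcal H$. The two images with index $j$ lie in
$$\operatorname{ran}B_x^j\oplus\operatorname{ran}B_x^1\qquad\text{and}\qquad\operatorname{ran}B_x^1\oplus\operatorname{ran}B_x^j$$
respectively. Hence corresponding images at adjacent vertices are orthogonal. ∎

## 3. Routing the failure projection

We use the Margulis–Gabber–Galil expanders [HLW, Construction 8.1 and Theorem 8.2]. For every perfect square $m$ there are eight permutations of $[m]$, closed under inversion, whose summed permutation matrices have second eigenvalue at most $5\sqrt2$. Thus at least $\frac12(8-5\sqrt2)|B|\ge|B|/3$ arcs leave any set $B$ with $|B|\le m/2$. Taking each permutation three times gives $\pi_1,\dots,\pi_{24}$ with
$$\sum_{j=1}^{24}|\pi_j(B)\setminus B|\ge|B|\qquad\text{whenever }|B|\le m/2. \tag{1}$$

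Consequently, for every $B$ with $|B|\le m/2$ there are sets $A_1,\dots,A_{24}\subseteq B$ and a function $\sigma\ge0$ vanishing on $B$ such that
$$1_B+\sum_j1_{\pi_j(A_j)}=\sum_j1_{A_j}+\sigma. \tag{2}$$

To see this, join a source to every point of $B$, keep the arcs $p\to\pi_j(p)$ with $p\in B$, and merge $[m]\setminus B$ into a sink. Give every arc capacity one. By (1), the cut formed by the source and a set $B'\subseteq B$ has capacity at least $|B\setminus B'|+|B'|=|B|$. So there is an integral flow of value $|B|$. Let $A_j$ be the set of points whose $j$-th arc carries flow. Flow conservation gives (2).

**Lemma 8 (routing).** *Let $0<\varepsilon\le\frac12$ and $L\ge t\ln(2/\varepsilon)$. There is a space $\mathcal W$, having $\mathbb C^d$ as a tensor factor, that carries*

* *a partial $L$-colouring with $\frac1{2L}\le\tau(Q_x^a)\le\frac1L$ and $\tau(F_x)\le\varepsilon$;*
* *unitaries $g_1,\dots,g_{25}$ that do not depend on $x$;*
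* *projections $X_{x,1},\dots,X_{x,25}$ with $\tau(X_{x,j})\le\varepsilon$;*
* *operators $S_x^a\ge0$ with $\operatorname{ran}S_x^a\subseteq\operatorname{ran}Q_x^a$,*

*such that for every $x$,*
$$F_x+\sum_{j=1}^{25}g_jX_{x,j}g_j^*=\sum_{j=1}^{25}X_{x,j}+\sum_aS_x^a. \tag{3}$$

*Proof.* Let $m$ be a large perfect square divisible by $L$, and put
$$\mathcal W=\mathbb C^m\otimes\bigotimes_{(p,a)\in[m]\times\mathbb Z_L}\mathbb C^d .$$
We identify functions on $[m]$ with diagonal operators on $\mathbb C^m$.

For $\omega\in\{0,1\}^{[m]\times\mathbb Z_L}$, let $E_{x,\omega}$ be the tensor product whose $(p,a)$ factor is $P_x$ if $\omega_{p,a}=1$ and $I-P_x$ otherwise. For fixed $x$ these projections sum to the identity. Under the probability distribution $\omega\mapsto\tau(E_{x,\omega})$, the bits are independent and each equals 1 with probability $1/t$.

*The partial colouring.* Let $B(\omega)$ be the set of $p$ with $\omega_{p,a}=0$ for all $a$. For $p\notin B(\omega)$, let $a(p,\omega)$ be the first $a$ in the cyclic order $p,p+1,\dots\pmod L$ with $\omega_{p,a}=1$. Define
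$$Q_x^a=\sum_\omega\ \sum_{p\notin B(\omega):\,a(p,\omega)=a}1_{\{p\}}\otimes E_{x,\omega}.$$
The $p$-th block of $Q_x^a$ lies under the copy of $P_x$ in the factor $(p,a)$. So each family is edge-orthogonal.

The failure projection is $F_x=\sum_\omega1_{B(\omega)}\otimes E_{x,\omega}$. Its normalized trace is $\phi=(1-1/t)^L\le\varepsilon/2\le\frac14$. By cyclic symmetry, $\tau(Q_x^a)=(1-\phi)/L$.

*Typical outcomes.* Call $\omega$ *typical* if $|B(\omega)|\le m/2$. For each typical $\omega$, choose $A_j(\omega)$ and $\sigma_\omega$ as in (2). For $j\le24$ set
$$g_j=\pi_j\otimes I,\qquad X_{x,j}=\sum_{\omega\text{ typical}}1_{A_j(\omega)}\otimes E_{x,\omega}\ \le F_x .$$
Let $F_x'=\sum_{\omega\text{ not typical}}1_{B(\omega)}\otimes E_{x,\omega}$. Then (2) gives
$$F_x-F_x'+\sum_{j\le24}g_jX_{x,j}g_j^*=\sum_{j\le24}X_{x,j}+\sum_{\omega\text{ typical}}\sigma_\omega\otimes E_{x,\omega}. \tag{4}$$
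Since $\sigma_\omega$ vanishes on $B(\omega)$, the last term is a sum of positive operators, each supported in some $\operatorname{ran}Q_x^a$.

*The remaining outcomes.* Let $\beta$ be the probability that $\omega$ is not typical. Since $\phi\le\frac14$, the law of large numbers gives $\beta\to0$ as $m\to\infty$. Choose $m$ so that
$$N(N+1)\beta\le\min\{\varepsilon,1/(2L)\}.$$

Let $Z_0$ be the span of the ranges of all the $F_x'$. Then $\dim Z_0\le N\beta\dim\mathcal W$, so $\operatorname{rank}Q_x^0\ge(N+1)\dim Z_0$. We can therefore choose, for $x=1,\dots,N$ in turn, a subspace $Z_x\subseteq\operatorname{ran}Q_x^0$ of dimension $\dim Z_0$ that is orthogonal to $Z_0,\dots,Z_{x-1}$.

Let $g=g_{25}$ be a unitary with $gZ_i=Z_{i+1}$ for $0\le i<N$, and put
$$X_{x,25}=\sum_{i=0}^{x-1}g^iF_x'g^{-i}.$$
The summands are mutually orthogonal, so this is a projection of normalized trace at most $N\beta\le\varepsilon$. Moreover,
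$$F_x'+gX_{x,25}g^*=X_{x,25}+g^xF_x'g^{-x}. \tag{5}$$
The last term is supported in $Z_x\subseteq\operatorname{ran}Q_x^0$. Adding (4) and (5) gives (3). ∎

## 4. Small subspaces in generic position

The next lemma is a standard Dvoretzky-type estimate.

**Lemma 9.** *There is an absolute constant $c_0>0$ with the following property. Let $0<\delta<1$ and $M\ge1$. On $\mathbb C^D$, let $\mathcal A$ be a finite set of Hermitian contractions, and let $\mathcal P$ be a finite set of projections of normalized trace at most $c_0\delta^2$. If $D$ is large enough in terms of $\delta,M,|\mathcal A|,|\mathcal P|$, then there are unitaries $h_1,\dots,h_M$ such that*
$$\bigl\|\Pi h_i^*Ah_k\Pi-1_{i=k}\,\tau(A)\Pi\bigr\|\le\delta$$
*for all $A\in\mathcal A$, $\Pi\in\mathcal P$ and $i,k\le M$.*

*Proof.* We use Lévy's inequality [Ve, Theorem 5.1.4]. If $f$ is a complex-valued 2-Lipschitz function on the unit sphere of $\mathbb C^D$, then $\Pr(|f-\mathbb Ef|>s)\le4e^{-\gamma s^2D}$, where $\gamma>0$ is absolute.

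Take the $h_i$ independent and Haar distributed. For fixed unit vectors $w,w'$, each of the events
$$|\langle h_iw,Ah_iw\rangle-\tau(A)|>\delta/2,\qquad\qquad|\langle h_iw,Ah_kw'\rangle|>\delta/2\quad(i\ne k)$$
has probability at most $4e^{-\gamma\delta^2D/4}$. For the second event, condition on $h_k$.

The unit sphere of $\operatorname{ran}\Pi$ has a $\frac14$-net of size at most $9^{2\operatorname{rank}\Pi}$. The norm of an operator $T$ on $\operatorname{ran}\Pi$ is at most twice the maximum of $|\langle w,Tw'\rangle|$ over pairs in the net. For Hermitian $T$, the pairs with $w=w'$ suffice. So the conclusion fails with probability at most
$$4|\mathcal A||\mathcal P|M^2\,9^{4c_0\delta^2D}\,e^{-\gamma\delta^2D/4}.$$
For $c_0=\gamma/(32\ln9)$ this tends to zero as $D\to\infty$. ∎

## 5. Proof of Theorem 1

**Parameters.** Put
$$M=312,\qquad L=\lceil C_1t\ln t\rceil,\qquad\delta=\frac1{5tLM},\qquad\varepsilon=c_1L^{-4},\qquad c=M(27L^2+L)+L .$$
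First choose the absolute constant $c_1>0$ so small that, whenever $L\ge t$,
$$26\varepsilon\le c_0\delta^2,\qquad16t\varepsilon\le\frac1L,\qquad14ML(c+1)\,\varepsilon\le\frac1{2L}. \tag{6}$$
Then choose the absolute constant $C_1\ge1$ so large that $L\ge t\ln(2L^4/c_1)$ for all $t\ge3$. We will show that $\chi_q(G)\le2c=O(L^2)$, which proves the theorem.

Apply Lemma 8, and regard the $P_x$ as projections on $\mathcal W$. Tensoring everything with an identity operator preserves all conclusions of that lemma. We may therefore assume that $\dim\mathcal W$ is large enough for both uses of Lemma 9 below, in which $|\mathcal A|\le NL$ and $|\mathcal P|\le N$.

Let $\mathcal K=\mathcal W\oplus\mathcal W$, with inclusions $\iota_1,\iota_2:\mathcal W\to\mathcal K$. The projections $\hat Q_x^a=Q_x^a\oplus Q_x^a$ form a partial colouring on $\mathcal K$, with failure projection $\hat F_x=F_x\oplus F_x$. From now on $\mathcal D_x$ refers to this partial colouring.

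**Step 1: an encoding that avoids the failure subspace.** We construct maps $u_x:\mathcal W\to\mathcal K$ with
$$\hat F_xu_x=0\quad\text{for all }x,\qquad u_x^*u_y=I\quad\text{for all }x\sim y. \tag{7}$$

The projections $\iota_2P_x\iota_2^*$ have normalized trace $1/(2t)$. Apply Lemma 9 to them and to the projections $\hat F_x$. Since $\delta\le1/(4t)$, we obtain a unitary $h$ on $\mathcal K$ such that the edge-orthogonal projections $R_x=h^*\iota_2P_x\iota_2^*h$ satisfy
$$\hat F_xR_x\hat F_x\ge\frac1{4t}\hat F_x .$$

Let $K_x$ be the inverse of $\hat F_xR_x\hat F_x$ on $\operatorname{ran}\hat F_x$, extended by zero. Then $0\le K_x\le4t\hat F_x$. Set
$$\Gamma=h^*\iota_1,\qquad\Delta_x=R_xK_x\Gamma,\qquad u_x=\Gamma-\Delta_x .$$

We have $\hat F_x\Delta_x=\hat F_x\Gamma$, which gives the first part of (7). The map $\Gamma$ is an isometry and $R_x\Gamma=0$, so $\Gamma^*\Delta_x=0$ for every $x$. Also $\Delta_x^*\Delta_y=0$ for $x\sim y$, because $R_xR_y=0$. This gives the second part of (7).

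We also need two estimates for $A_x^a=u_x^*\hat Q_x^au_x$. Since
$$\Delta_x^*\Delta_x=\Gamma^*K_x\Gamma\le4t\,\Gamma^*\hat F_x\Gamma,$$
we have $\|u_x\|^2\le1+4t\le5t$ and $\tau(\Delta_x^*\Delta_x)\le8t\varepsilon$. Furthermore, $A_x^a\le2\Gamma^*\hat Q_x^a\Gamma+2\Delta_x^*\Delta_x$. Using (6), we get
$$\|A_x^a\|\le5t,\qquad\tau(A_x^a)\le\frac4L+16t\varepsilon\le\frac5L. \tag{8}$$

**Step 2: spreading the load over the colours.** Let
$$Y_x=F_x+\sum_{j=1}^{25}g_jX_{x,j}g_j^*,$$
and let $\Pi_x$ be the projection onto its range. Then $Y_x\le26\,\Pi_x$ and $\tau(\Pi_x)\le26\varepsilon$.

Apply Lemma 9 on $\mathcal W$ to the operators $A_x^a/(5t)$ and the projections $\Pi_x$. This gives unitaries $h_1,\dots,h_M$. Put $u_{x,i}=u_xh_i$. For each fixed $i$, the maps $u_{x,i}$ still satisfy (7).

Consider the $M\times M$ block matrix $[\Pi_xh_i^*A_x^ah_k\Pi_x]_{i,k}$. By (8) and Lemma 9, its norm is at most $5/L+M\cdot5t\delta=6/L$. It equals $O^*O$, where $O$ is the row with entries $\hat Q_x^au_{x,i}\Pi_x$. Since $\|OO^*\|=\|O^*O\|$, we obtain
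$$\sum_{i=1}^M\hat Q_x^au_{x,i}\Pi_xu_{x,i}^*\hat Q_x^a\le\frac6L\hat Q_x^a .$$
As $M=2\cdot26\cdot6$, it follows that
$$H_x^a:=\frac{2L}M\sum_{i=1}^M\hat Q_x^au_{x,i}Y_xu_{x,i}^*\hat Q_x^a\qquad\text{satisfies}\qquad0\le H_x^a\le\hat Q_x^a. \tag{9}$$

**Step 3: the exchanges.** Fix $i$, and write $\Phi_x(Y)=u_{x,i}Yu_{x,i}^*$. We use three kinds of families.

(a) For $s=1,2$, apply Lemma 6 to the maps $u_{x,i}F_x$ and $\iota_sF_x$. Across an edge $x\sim y$, both overlaps equal $F_xF_y$. So the family
$$\iota_sF_x\iota_s^*-\Phi_x(F_x)+L\,\mathcal D_x\Phi_x(F_x)$$
has cost at most $L^2$.

(b) For $j\le25$, apply Lemma 6 to the maps $u_{x,i}g_jX_{x,j}$ and $u_{x,i}X_{x,j}$. Across an edge, both overlaps equal $X_{x,j}X_{y,j}$. So the family
$$\Phi_x(X_{x,j})-\Phi_x(g_jX_{x,j}g_j^*)+L\,\mathcal D_x\Phi_x(g_jX_{x,j}g_j^*)$$
has cost at most $L^2$.

(c) For each $a$, the family $\Phi_x(S_x^a)$ has cost at most 1. Indeed, for $x\sim y$, (7) gives
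$$\Phi_x(S_x^a)\Phi_y(S_y^a)=u_{x,i}S_x^aS_y^au_{y,i}^*=0 .$$

Add the two families in (a) to twice all the families in (b) and (c). The result is
$$\hat F_x+2\Phi_x\Bigl(\sum_jX_{x,j}+\sum_aS_x^a-Y_x\Bigr)+2L\,\mathcal D_x\Phi_x(Y_x).$$
The middle term vanishes by (3). Averaging over $i$ shows that the family
$$T_x=\hat F_x+\sum_aH_x^a$$
has cost at most $M(27L^2+L)=c-L$.

**Step 4: completing the colouring.** By Step 3, $T_x\otimes I_L$ is a sum of $c-L$ edge-orthogonal families. By (9), the $L$ families $(\hat Q_x^a-H_x^a)\otimes I_L$ are positive semidefinite and edge-orthogonal. These $c$ families together sum to the identity on $\mathcal H=\mathcal K\otimes\mathbb C^L$.

It remains to check the rank condition of Lemma 7. Put $\theta=14ML\varepsilon$. We have
$$\operatorname{rank}H_x^a\le M\operatorname{rank}\Pi_x\le13M\varepsilon\dim\mathcal K .$$
Hence $T_x$ and each $H_x^a$ have rank at most $\theta\dim\mathcal K$.

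Each positive summand of $T_x\otimes I_L$ therefore has rank at most $\theta\dim\mathcal H$. The other $L$ operators have mutually orthogonal ranges, so their ranks sum to at most $\dim\mathcal H$. Thus $e_x\le c\,\theta\dim\mathcal H$.

Take $B_x^1=(\hat Q_x^0-H_x^0)\otimes I_L$. It acts as the identity on $(\operatorname{ran}\hat Q_x^0\ominus\operatorname{ran}H_x^0)\otimes\mathbb C^L$. This space has dimension at least $(\frac1{2L}-\theta)\dim\mathcal H$, which by (6) is at least $c\,\theta\dim\mathcal H$. Lemma 7 now gives $\chi_q(G)\le2c$. ∎

Corollary 2 follows from $\xi_f(K(n,k))\le n/k$.

## 6. Proof of Theorem 3

We use an operator-valued version of the classical winding-number argument for 3-colourings.

The neighbourhood complex $\mathcal N(G)$ has as its simplices the sets of vertices with a common neighbour. Lovász [Lo78] proved that $\mathcal N(K(n,k))$ is $(n-2k-1)$-connected. So it suffices to show that a non-bipartite graph $G$ with simply connected $\mathcal N(G)$ has no quantum 3-colouring.

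Suppose $(Q_x^a)_{a\in\mathbb Z_3}$ is one. Let $\zeta=e^{2\pi i/3}$ and $U_x=\sum_a\zeta^aQ_x^a$. For $x\sim y$,
$$I+U_x^*U_y+U_xU_y^*=3\sum_aQ_x^aQ_y^a=0 .$$
Thus both $A=U_x^*U_y$ and $I+A$ are unitary. This forces the spectrum of $A$ into $\{\zeta,\zeta^{-1}\}$, and then $U_xU_y^*=-I-A=A^*$.

Let $\Pi^\pm_{xy}$ be the spectral projections of $A$ for $\zeta^{\pm1}$. For $|z|=1$ put
$$W_{xy}(z)=z\,\Pi^+_{xy}+z^{-1}\Pi^-_{xy}.$$
Then $W_{xy}(\zeta^b)=U_x^{-b}U_y^b$ for $b=0,1,2$.

For a walk $x\sim y\sim x'$, the product $W_{xy}(z)W_{yx'}(z)$ has the form $\alpha z^2+\beta+\gamma z^{-2}$ with operator coefficients. It is determined by its three values $U_x^{-b}U_{x'}^b$ at $z=\zeta^b$. So it does not depend on $y$, and we call it $T_{xx'}(z)$. The same three values show that $T_{xx}=I$.

If $x,x',x''$ have a common neighbour $y$, then
$$T_{xx'}T_{x'x''}=W_{xy}\,T_{yy}\,W_{yx''}=T_{xx''}.$$
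Hence the product of the $T$'s along a closed edge path in $\mathcal N(G)$ depends only on its homotopy class. By simple connectivity, this product is $I$. It follows that the product of the $W$'s along any closed walk of even length in $G$ is $I$.

Let $W(z)$ be the product along an odd cycle. Going round the cycle twice gives $W(z)^2=I$. So $\operatorname{Tr}W(z)$ is a continuous integer-valued function on the unit circle, and is therefore constant. But $W(1)=I$ and $W(-1)=-I$, a contradiction. ∎

## 7. Proof of Theorem 4

Put $\eta=1/(t-1)$. After normalization in the Hilbert–Schmidt norm, the matrices $P_x-I/t$ are unit vectors $e_x^-$ with $\langle e_x^-,e_y^-\rangle=-\eta$ for $x\sim y$. In a space orthogonal to all of these, choose unit vectors $e_x^+$ with $\langle e_x^+,e_y^+\rangle=\eta$ for all $x\ne y$. Let $\mathcal H_0$ be the span of these $2N$ vectors, and let $\mathcal H_x=\mathcal H_0\ominus\operatorname{span}\{e_x^+,e_x^-\}$.

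Let $L=\lceil t\ln(2tN^3)\rceil$ and $\mathcal W=(\mathbb C^d)^{\otimes L}$. The projections
$$Q_x^a=(I-P_x)^{\otimes(a-1)}\otimes P_x\otimes I^{\otimes(L-a)}\qquad(1\le a\le L)$$
form a partial colouring with $F_x=(I-P_x)^{\otimes L}$.

The span $Z$ of the ranges of all the $F_x$ has dimension at most $Ne^{-L/t}\dim\mathcal W\le\dim\mathcal W/(2tN^2)$. So there are isometries
$$\iota_{s,i}:\mathcal H_0\otimes Z\to\mathcal W\ominus Z\qquad(1\le s\le t-1,\ 1\le i\le N)$$
with mutually orthogonal ranges. Put
$$\mathcal F_x=\mathcal H_x\otimes\operatorname{ran}F_x,\qquad\mathcal U_x=\bigoplus_{s}\bigoplus_{i\le x}\iota_{s,i}\mathcal F_x,\qquad\zeta=e^{2\pi i/t}.$$

Assign to $x$ the following subspaces of $\mathcal H_0\otimes\mathcal W$, where $f$ ranges over $\mathcal F_x$:

1. for each $a\le L$, the space $\mathcal H_x\otimes\operatorname{ran}Q_x^a$;
2. for each $b\in\mathbb Z_t$, the space of vectors $f+\sum_{s=1}^{t-1}\zeta^{bs}\,e_x^-\otimes\iota_{s,1}f$;
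3. for each sign, the span of the vectors $e_x^+\otimes\iota_{s,i}f\pm e_x^-\otimes\iota_{s,i+1}f$, over all $s$ and all $i<x$;
4. the span of the vectors $e_x^+\otimes\iota_{s,x}f$, over all $s$;
5. for each sign, the space $(e_x^+\pm e_x^-)\otimes\mathcal U_x^\perp$.

For fixed $x$, items 2–4 form an orthogonal decomposition of $\mathcal F_x\oplus(\operatorname{span}\{e_x^+,e_x^-\}\otimes\mathcal U_x)$. Items 1 and 5 decompose its orthogonal complement.

Now let $x\sim y$. We check that corresponding subspaces are orthogonal.

* Item 1 follows from $Q_x^aQ_y^a=0$.
* In item 2, the inner product is $(1-(t-1)\eta)\langle f,f'\rangle=0$.
* In item 3, vectors with the same $(s,i)$ have inner product $(\eta-\eta)\langle f,f'\rangle=0$. For different $(s,i)$, every term vanishes, either by orthogonality of the ranges or because each $e^+$ is orthogonal to each $e^-$.
* Item 4 follows from $x\ne y$.
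* Item 5 follows from $\langle e_x^+\pm e_x^-,\,e_y^+\pm e_y^-\rangle=\eta-\eta=0$.

This is a quantum colouring with $L+t+5\le t\ln(2tN^3)+t+6$ colours. ∎

## 8. Consequences and remaining questions

The *entangled chromatic number* $\chi^*(G)$ governs zero-error source coding with an arbitrary shared state and arbitrary measurements [BBLPS]. It is the least $c$ for which there are $c$ edge-orthogonal families $(\rho_x^a)_x$ such that $\sum_a\rho_x^a=\rho$ is nonzero and independent of $x$.

**Corollary 10.** *Every graph satisfies $\chi^*\le\chi_q\le C(\chi^*\ln\chi^*)^2$.*

*Proof.* The first inequality is immediate. For the second, restrict to the support of $\rho$, and let $D$ be its dimension. The subspaces $\bigoplus_a\operatorname{ran}\rho_x^a$ of $\mathbb C^{cD}$ have dimension at least $D$ and are orthogonal across edges. Hence $\xi_f\le\chi^*$, and Theorem 1 applies. ∎

So restricting to maximally entangled states and projective measurements increases a message of $b$ bits to at most $2b+O(\log(b+1))$ bits.

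Next, let $G^{*n}$ be the disjunctive power of $G$, in which two tuples are adjacent if they are adjacent in some coordinate.

**Corollary 11.** *Every graph satisfies $\lim_{n\to\infty}\chi_q(G^{*n})^{1/n}=\xi_f(G)$.*

*Proof.* Projective rank is multiplicative under the disjunctive product [CMRSSW, Appendix]. So Theorem 4 gives $\xi_f(G)^n\le\chi_q(G^{*n})\le O_G\bigl(n\,\xi_f(G)^n\bigr)$. ∎

I have not optimized $C$, and I do not determine the exact value of $\chi_q(K(3k,k))$. I also do not know whether the exponent 2 in Theorem 1 is necessary. Complete graphs show that it cannot be less than 1.
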